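# Szegő asymptotics for orthogonal rational functions: exact conditions and sharp rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baratchart, Kupin, Lunot and Olivi proved Szegő asymptotics for orthogonal rational functions whose nodes form a non-Blaschke sequence and approach the unit circle only where the measure has a continuous positive density. They asked how far these assumptions can be relaxed. We find the necessary and sufficient condition on the measure, and we remove the non-Blaschke assumption. In particular, the asymptotics hold for all node sequences if and only if the measure is absolutely continuous and the logarithm of its density is in VMO. We also treat nodes that accumulate at a power singularity, a jump or a point mass. There, for monotone nontangential approach, we find the necessary and sufficient condition on the nodes and the exact order of the error.

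## 1. Introduction

### 1.1. Setting

Let $m$ be normalized Lebesgue measure on the unit circle $\mathbb T$, and let $dA$ be area measure on the unit disk $\mathbb D$. For $a\in\mathbb D$ put
$$b_a(z)=\frac{z-a}{1-\bar az},\qquad \tau_a(z)=\frac{z+a}{1+\bar az},\qquad k_a(z)=\frac{\sqrt{1-|a|^2}}{1-\bar az}.$$
The Poisson kernel is $P_a=|k_a|^2$ on $\mathbb T$, and $P[\cdot]$ denotes the Poisson integral.

Throughout, $\mu=w\,m+\mu_s$ is a *Szegő measure*, that is, a finite positive measure on $\mathbb T$ with $\log w\in L^1(m)$. Its Szegő function $S$ is the outer function with $|S|^2=w$ and $S(0)>0$.

A *node sequence* is any sequence $(\alpha_n)_{n\ge0}$ in $\mathbb D$ with $\alpha_0=0$. It is *non-Blaschke* if $\sum(1-|\alpha_n|)=\infty$. Put
$$B_n=\prod_{k=0}^n b_{\alpha_k},\qquad \mathcal L_n=\Big\{\frac{q(z)}{\prod_{k=1}^n(1-\bar\alpha_kz)}:\ q\text{ a polynomial},\ \deg q\le n\Big\}.$$
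For $n\ge1$, the orthogonal rational function $\phi_n\in\mathcal L_n$ is a unit vector of $L^2(\mu)$ orthogonal to $\mathcal L_{n-1}$. Its reflection $\phi_n^*\in\mathcal L_n$ equals $b_{\alpha_1}\cdots b_{\alpha_n}\overline{\phi_n}$ on $\mathbb T$. We study the error
$$E_n=-\log\Big[(1-|\alpha_n|^2)\,|\phi_n^*(\alpha_n)S(\alpha_n)|^2\Big]\ge0 .$$
*Szegő asymptotics* means $E_n\to0$. This is equivalent to
$$\|S\phi_n^*-\beta_nk_{\alpha_n}\|_2\to0,\qquad \beta_n=\frac{(S\phi_n^*)(\alpha_n)}{|(S\phi_n^*)(\alpha_n)|},$$
and to the other conclusions proved in [1, Theorem 3′]; see §2.1.

### 1.2. Known results

For $\alpha_n\equiv0$, the relation $E_n\to0$ is Szegő's theorem. For $\sup|\alpha_n|<1$ see [4, Theorem 9.6.9].

Let $X$ be the set of limit points of the nodes on $\mathbb T$. The main theorem of Baratchart, Kupin, Lunot and Olivi [1, Theorem 3′] gives $E_n\to0$ under three assumptions:

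- the nodes are non-Blaschke;
- $X\cap\operatorname{supp}\mu_s=\emptyset$;
- $w$ is continuous and positive near $X$.

For nontangential accumulation, the third assumption may be replaced by the following: near $X$ the density is upper semicontinuous and bounded above and away from zero, and the points of $X$ are Lebesgue points of $\log w$. To our knowledge, this is the best result stated for nodes approaching $\mathbb T$. Two other lines of work bear on the problem.

Bessonov and Denisov [2] introduced the *entropy function*
$$K_\mu(z)=\log P[\mu](z)-P[\log w](z)\ge0$$
and expressed it through the classical Schur iterates. Their formula implies $E_n\le K_\mu(\alpha_n)$ when $\alpha_1=\dots=\alpha_{n-1}=0$. Bessonov and Nicolau [3] use $K_\mu$ to give sufficient conditions for asymptotics of orthogonal polynomials in Stolz angles.

Asymptotics for polynomials with varying weights, normalized at a fixed point, were proved in [5, 14]. Denisov and Yattselev [8, Theorem 2.1] extended them to suitably convergent sequences of measures of bounded mass. If one moves $\alpha_n$ to the origin, their theorem gives $E_n\to0$ provided that the transplanted measures converge in their sense and
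$$\Lambda_n:=\sum_{k=0}^n\frac{(1-|\alpha_k|^2)(1-|\alpha_n|^2)}{|1-\bar\alpha_k\alpha_n|^2}\longrightarrow\infty .$$
This covers jumps and mild power singularities, but gives no rate and no converse. It does not apply directly to radial approach to a point mass or to a zero of order at least one, because the normalized transplanted masses $e^{K_\mu(\alpha_n)}$ are then unbounded.

### 1.3. New results

The first result has no hypothesis beyond the Szegő condition.

**Theorem 1.** *For every node sequence, every $n\ge1$ and every $0\le p<2$,*
$$E_n\le\Big(\frac{2+p}{2-p}\Big)^2\frac1{2\pi}\int_{\mathbb D}|B_n|^p\,\big|\nabla\log P[\mu]\big|^2\log\frac1{|b_{\alpha_n}|}\,dA .$$
*For $p=0$ the right side equals $K_\mu(\alpha_n)$.*

The next theorem is the optimal form of the theorem of [1].

**Theorem 2.** *For any $X\subset\mathbb T$ the following are equivalent.*

- (a) *$E_n\to0$ for every node sequence whose limit points on $\mathbb T$ lie in $X$.*
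- (b) *$E_n\to0$ for every non-Blaschke node sequence that converges to a point of $X$.*
- (c) *$K_\mu(z)\to0$ as $z\to\xi$, for every $\xi\in X$.*

*The equivalence also holds if every approach to $\mathbb T$ in (a), (b) and (c) is required to be nontangential.*

The hypotheses of [1] give $P[\mu](z)\to w(\xi)>0$ and $P[\log w](z)\to\log w(\xi)$ as $z\to\xi\in X$. In the second variant these are nontangential limits, by Fatou's theorem. So both variants are special cases of (c).

**Corollary 3.**

1. *For a given $\mu$, we have $E_n\to0$ for every node sequence if and only if $\mu_s=0$ and $\log w\in\mathrm{VMO}$.*
2. *For every $\mu$ and almost every $\xi\in\mathbb T$, we have $E_n\to0$ for all node sequences tending nontangentially to $\xi$.*
3. *For given nodes, we have $E_n\to0$ for every Szegő measure if and only if $\sup|\alpha_n|<1$.*

Next we consider points where (c) fails. Let $\xi_1,\dots,\xi_N\in\mathbb T$ be distinct, let $\operatorname{Re}\gamma_j>-1/2$, and let $c_j\ge0$. Let $\sigma$ be a Szegő measure with no atoms at the $\xi_j$, and suppose that
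$$\mu=|W|^2\sigma+\sum_{j=1}^Nc_j\delta_{\xi_j},\qquad W(z)=\prod_{j=1}^N(1-\bar\xi_jz)^{\gamma_j},\tag{1}$$
is finite. The real part of $\gamma_j$ produces a power singularity, and the imaginary part produces a jump. Put
$$M_n=\sum_{k=0}^n\frac{1-|\alpha_n|}{1-|\alpha_k|}.$$

**Theorem 4.** *Let $\mu$ be as in (1). The constants below do not depend on the nodes.*

- (a) *There is $C=C(\gamma_1,\dots,\gamma_N)$ such that $E_n\le C\big(K_\sigma(\alpha_n)+1/\Lambda_n\big)$ whenever $\Lambda_n\ge C$.*
- (b) *If $\sigma=v\,m$, where $v$ has bounded variation and $\inf v>0$, there is $C$ such that $E_n\le C/\Lambda_n$ whenever $\Lambda_n\ge C$.*
- (c) *Suppose that $(\gamma_1,c_1)\ne(0,0)$ and $K_\sigma(r\xi_1)\to0$ as $r\to1$. For each $A\ge1$ there is $c>0$ such that $E_n\ge c/M_n$ whenever $|\xi_1-\alpha_n|\le A(1-|\alpha_n|)$.*

**Corollary 5.** *In (1), suppose that $(\gamma_1,c_1)\neq(0,0)$ and that $K_\sigma$ has nontangential limit $0$ at $\xi_1$. Let $\alpha_n\to\xi_1$ nontangentially, with $|\alpha_n|$ nondecreasing. Then*
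$$E_n\to0\iff M_n\to\infty .$$
*If these conditions hold and $\sigma$ is as in Theorem 4(b), then $E_n\asymp1/M_n$.*

For example, with such a $\sigma$, the choice $1-|\alpha_n|=(n+1)^{-s}$ gives $E_n\asymp1/n$ for every $s>0$. The choice $1-|\alpha_n|=e^{-\sqrt n}$ gives $E_n\asymp n^{-1/2}$. For $1-|\alpha_n|=2^{-n}$ the asymptotics fail. For polynomials with power and jump singularities, precise asymptotics are known [7].

Finally, for Muckenhoupt weights we determine the size of the error for each individual node sequence. Let $\Pi_+$ be the Riesz projection onto $H^2$. It is bounded on $L^2(w)$ exactly when $w\in A_2$ [10]. Denote its norm there by $N_w$.

**Theorem 6.** *If $\mu=w\,m$ with $w\in A_2$, then for all nodes*
$$d_n^2\le1-e^{-E_n}\le N_w^2\,d_n^2,\qquad d_n=\big\|\Pi_+\big(\overline{B_n}\,k_{\alpha_n}\overline S/S\big)\big\|_2 .$$

## 2. Preliminaries

Standard facts about Hardy spaces are in [9]. Multiplying $\mu$ by a constant changes neither $E_n$ nor $K_\mu$, so we assume $\mu(\mathbb T)=1$ when convenient.

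### 2.1. The Schur algorithm

Define the Schur function $f$ and $\omega=zf$ by
$$\frac{1+\omega(z)}{1-\omega(z)}=\int\frac{t+z}{t-z}\,d\mu(t).$$
Then $P[\mu]=(1-|\omega|^2)/|1-\omega|^2$, and the boundary value of this function is $w$. The Schur remainders $f_k:\mathbb D\to\mathbb D$ are defined by
$$f_0=f,\qquad b_{\alpha_{k+1}}f_{k+1}=b_{f_k(\alpha_{k+1})}\circ f_k.\tag{2}$$
Replacing $f_n$ by $0$ and running (2) backwards gives the rational Schur approximant $R_{n-1}$. Put $\omega_n=zR_{n-1}$.

We use the following algebraic facts, which hold for all nodes [1, §§1, 2, 4.1, 5.3].

**(F1)** The function $\phi_n^*$ has no zeros in $\overline{\mathbb D}$, and
$$|\phi_n^*(\alpha_n)|^{-2}=\min\Big\{\int|g|^2d\mu:\ g\in\mathcal L_n,\ g(\alpha_n)=1\Big\}.$$

**(F2)** We have $\omega-\omega_n\in B_nH^\infty$. Almost everywhere on $\mathbb T$,
$$\frac{1-|\omega_n|^2}{|1-\omega_n|^2}=\frac{P_{\alpha_n}}{|\phi_n^*|^2},\qquad \Big|\frac{f-R_{n-1}}{1-\overline{R_{n-1}}f}\Big|=|f_n|.$$

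**(F3)** (Khrushchev's formula; see [11] for polynomials.) There is a Schur function $g_n$ with $g_n(\alpha_n)=0$ such that
$$w=\frac{1-|f_n|^2}{|1-g_n|^2}\,\frac{P_{\alpha_n}}{|\phi_n^*|^2}\quad\text{a.e. on }\mathbb T.$$

The functions $1-g_n$, $k_{\alpha_n}$ and $\phi_n^*$ are outer. Taking logarithms in (F3) therefore gives
$$E_n=-P\big[\log(1-|f_n|^2)\big](\alpha_n).\tag{3}$$

Let $D_n=S\phi_n^*-\beta_nk_{\alpha_n}$. Expanding the square gives $\|D_n\|_2^2\le2-2e^{-E_n/2}$. Evaluating $D_n$ at $\alpha_n$ for the lower bound, we obtain
$$1-e^{-E_n/2}\le\sup_{z\in\mathbb D}\sqrt{1-|z|^2}\,|D_n(z)|\le\|D_n\|_2\le\sqrt{E_n}.$$
On $\mathbb T$, the hyperbolic distance $\mathfrak P(f,R_{n-1})$ equals $-\log(1-|f_n|^2)+2\log(1+|f_n|)$. By (3) and Cauchy–Schwarz,
$$E_n\le\int\mathfrak P(f,R_{n-1})P_{\alpha_n}\,dm\le E_n+2\sqrt{E_n}.$$
Thus the pointwise, $L^2$ and hyperbolic conclusions in [1, Theorem 3′] are each equivalent to $E_n\to0$.

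The hyperbolic conclusion is printed in [1] with $\mathfrak P^2$, but the proof there gives the first power. The square cannot be kept. If $\alpha_n\equiv0$ and $\log w\notin L^2$, then (F3) and $\log|1-g_n|\in L^2$ show that $\int\mathfrak P^2\,dm=\infty$ for all $n$.

### 2.2. An invariant extremal problem

Write $\|g\|_a^2=\int|g|^2P_a\,dm=\|g\circ\tau_a\|_2^2$ for $a\in\mathbb D$. For a finite Blaschke product $\Theta$ with zeros $\lambda_1,\dots,\lambda_d$, let
$$L(\Theta)=\Big\{q\big/\textstyle\prod_i(1-\bar\lambda_iz):\ \deg q\le d\Big\}.$$
These are the rational functions whose poles on the sphere, counted with multiplicity, are among those of $\Theta$. Hence
$$L(\Theta_1)L(\Theta_2)\subset L(\Theta_1\Theta_2),\qquad L(\Theta)\circ\tau_a=L(\Theta\circ\tau_a).$$
Define
$$E(\mu,\Theta,a)=\log\min\Big\{|S(a)|^{-2}\!\int|h|^2P_a\,d\mu:\ h\in L(\Theta),\ h(a)=1\Big\}.$$
Since $\mathcal L_n=k_{\alpha_n}L(B_{n-1})$, fact (F1) gives the first of the identities
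$$E_n=E(\mu,B_{n-1},\alpha_n),\qquad K_\mu(a)=E(\mu,1,a).\tag{4}$$
The second is immediate. If $h(a)=1$, then
$$|S(a)|^{-2}\!\int|h|^2P_a\,d\mu-1=\Big\|\frac{hS}{S(a)}-1\Big\|_a^2+|S(a)|^{-2}\!\int|h|^2P_a\,d\mu_s.\tag{5}$$
The function $\log|S/S(a)|$ has mean zero with respect to $P_a\,m$, and its positive part is at most $|S/S(a)-1|$. So (5) with $h=1$ gives
$$\int\big|\log|S/S(a)|\big|\,P_a\,dm\le2\big(e^{K_\mu(a)}-1\big)^{1/2}.\tag{6}$$

### 2.3. Entropy as an area integral

Put $d\nu_a=\frac2\pi\log\frac1{|b_a|}\,dA$. The Littlewood–Paley identity reads
$$\|g\|_a^2=|g(a)|^2+\int|g'|^2d\nu_a,\qquad g\in H^2.$$
For analytic $g:\mathbb D\to\mathbb D$, apply it to $g^j$, divide by $j$, and sum over $j\ge1$. This gives
$$J(g,a):=\log(1-|g(a)|^2)-P[\log(1-|g|^2)](a)=\int\frac{|g'|^2}{(1-|g|^2)^2}\,d\nu_a.\tag{7}$$
The last expression shows that $J(b_c\circ g,a)=J(g,a)$ for $c\in\mathbb D$. Since $1-\omega$ is outer,
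$$K_\mu(a)=J(\omega,a).\tag{8}$$
Choose $\alpha_{n+1}=z$ in (2)–(4). Then $E_{n+1}=J(b_zf_{n+1},z)=J(f_n,z)$, so
$$E(\mu,B_n,z)=J(f_n,z),\qquad z\in\mathbb D.\tag{9}$$

## 3. Proof of Theorem 1

We reduce the estimate to a linear one for the powers of $\omega$.

**Lemma 7.** *Let $B$ be a finite Blaschke product with $B(a)=0$. Let $\Pi$ be the orthogonal projection of $(H^2,\|\cdot\|_a)$ onto $BH^2$. For $g\in H^2$ and $0\le p<2$,*
$$\|\Pi g\|_a^2\le\Big(\frac{2+p}{2-p}\Big)^2\int|B|^p|g'|^2\,d\nu_a .$$

*Proof.* Put $s=1-p/2\in(0,1]$, and let $h$ be a polynomial. The function $U=|B|^{2s}|h|^2$ is continuous and subharmonic near $\overline{\mathbb D}$, and $U(a)=0$. Away from the zeros of $B$,
$$\tfrac14\Delta U=|B|^{2s}|h'+shB'/B|^2.$$
The Riesz representation formula therefore gives
$$\int|B|^{2s}|h'+shB'/B|^2\,d\nu_a\le\|h\|_a^2 .$$
We also have $\int|h'|^2d\nu_a\le\|h\|_a^2$, and
$$|B|^{-p/2}|(Bh)'|=|B|^s\Big|h'+h\frac{B'}B\Big|\le\frac1s|B|^s\Big|h'+sh\frac{B'}B\Big|+\Big(\frac1s-1\Big)|h'|.$$
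So the left side has $L^2(\nu_a)$ norm at most $(2/s-1)\|h\|_a=\frac{2+p}{2-p}\|h\|_a$.

Since $B(a)=0$, the polarized Littlewood–Paley identity gives $\langle g,Bh\rangle_a=\int g'\,\overline{(Bh)'}\,d\nu_a$. Apply Cauchy–Schwarz and take the supremum over polynomials with $\|h\|_a=1$. ∎

Now let $a=\alpha_n$ and $B=B_n$. The functions $1-\omega$ and $1-\omega_n$ are outer and agree at $a$. Hence (F2) gives
$$E_n=P\Big[\log\frac{P_a}{|\phi_n^*|^2w}\Big](a)=P\Big[\log\frac{1-|\omega_n|^2}{1-|\omega|^2}\Big](a)=\sum_{j\ge1}\frac{\|\omega^j\|_a^2-\|\omega_n^j\|_a^2}{j}.$$
The series converges absolutely, because $\log(1-|\omega|^2)$ and $\log(1-|\omega_n|^2)$ are integrable.

For every $j$ we have $\omega^j-\omega_n^j\in BH^2$. Therefore
$$\|\omega_n^j\|_a\ge\|(I-\Pi)\omega_n^j\|_a=\|(I-\Pi)\omega^j\|_a .$$
By Lemma 7,
$$E_n\le\sum_{j\ge1}\frac{\|\Pi\omega^j\|_a^2}{j}\le\Big(\frac{2+p}{2-p}\Big)^2\int|B_n|^p\frac{|\omega'|^2}{(1-|\omega|^2)^2}\,d\nu_a .$$
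Since $|\nabla\log P[\mu]|=2|\omega'|/(1-|\omega|^2)$, this is the stated inequality. The assertion for $p=0$ follows from (7) and (8). ∎

## 4. Proofs of Theorem 2 and Corollary 3

The implication (a)⇒(b) is trivial.

**(c)⇒(a).** It suffices to show that $E_n\to0$ along each subsequence on which $\alpha_n$ converges. If the limit is on $\mathbb T$, use $E_n\le K_\mu(\alpha_n)$.

Otherwise $|\alpha_n|\le r<1$ along the subsequence. Then infinitely many nodes lie in a compact set, so $B_n\to0$ locally uniformly. Use Theorem 1 with $p=1$, and split the integral at $|z|=R$, where $(1+r)/2<R<1$.

For $|z|>R$ we have $\log(1/|b_{\alpha_n}(z)|)\le C_r\log(1/|z|)$. Since $K_\mu(0)<\infty$, this part tends to zero as $R\to1$, uniformly in $n$. For fixed $R$, the other part is $O(\max_{|z|\le R}|B_n|)$, which tends to zero.

**(b)⇒(c).** Suppose that $z_j\to\xi\in X$ and $K_\mu(z_j)\ge2\delta>0$. Let $Z$ be the union of $\{z_j\}$ and the radius ending at $\xi$.

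*Claim. For any choice of $\alpha_0,\dots,\alpha_n$, there are points $z\in Z$ arbitrarily close to $\xi$ with $J(f_n,z)\ge\delta$.*

By (2), $J(f_k,z)=J(b_{\alpha_{k+1}}f_{k+1},z)$, and by (8), $K_\mu(z)=J(b_{\alpha_0}f_0,z)$. Telescoping as in [2] gives
$$K_\mu(z)-J(f_n,z)=\sum_{k=0}^n\log\frac{1-|b_{\alpha_k}(z)f_k(z)|^2}{1-|f_k(z)|^2}\le\sum_{k=0}^n\frac{1-|b_{\alpha_k}(z)|^2}{1-|f_k(z)|^2}.$$
Relation (2) also gives $1-|f_{k+1}|^2\le C_k(1-|f_k|^2)$ in $\mathbb D$. Hence, with $C$ independent of $z$,
$$K_\mu(z)-J(f_n,z)\le C\,\frac{1-|z|}{1-|f_n(z)|}.$$
If the right side tends to zero along $(z_j)$, the claim follows.

Otherwise
$$\ell=\liminf_{z\to\xi}\frac{1-|f_n(z)|}{1-|z|}<\infty.$$
By the Julia–Carathéodory theorem [6, §2.3], $\ell>0$, and both $|f_n'(z)|$ and $(1-|f_n(z)|)/(1-|z|)$ have nontangential limit $\ell$ at $\xi$. So
$$T(z)=\frac{(1-|z|^2)|f_n'(z)|}{1-|f_n(z)|^2}$$
has nontangential limit $1$ there. Changing variables in (7),
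$$J(f_n,r\xi)=\int_{\mathbb D}T(\tau_{r\xi}(s))^2\,\frac{d\nu_0(s)}{(1-|s|^2)^2}.$$
For fixed $s$, the point $\tau_{r\xi}(s)$ tends nontangentially to $\xi$ as $r\to1$. Since $\int(1-|s|^2)^{-2}d\nu_0=\infty$, Fatou's lemma gives $J(f_n,r\xi)\to\infty$. This proves the claim.

We now construct the nodes in stages. At stage $j$, with $\alpha_0,\dots,\alpha_n$ already chosen, take $z\in Z$ with $|z-\xi|<1/j$ and $J(f_n,z)\ge\delta$. Append $\lceil(1-|z|)^{-1}\rceil$ copies of $z$ to the sequence. By (4) and (9), $E_{n+1}\ge\delta$.

The resulting sequence is non-Blaschke and converges to $\xi$, so (b) fails. If $z_j\to\xi$ nontangentially, so do the nodes. This proves both versions of Theorem 2. ∎

**Proof of Corollary 3.** *Part 1.* By Theorem 2, we must show that $K_\mu(z)\to0$ as $|z|\to1$ exactly when $\mu_s=0$ and $\log w\in\mathrm{VMO}$. Descriptions of VMO of this kind go back to Sarason [13] and Korey [12]. We include a proof.

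If $K_\mu\to0$, then $K_\mu$ is bounded, so $P[\mu]\le Ce^{P[\log w]}\le CP[w]$. Thus $\mu_s=0$. By (6), $\log w$ has vanishing mean oscillation.

Conversely, let $\mu_s=0$ and $\log w\in\mathrm{VMO}$. By [13], $\log w=u+\tilde v$, where $u,v$ are real and continuous and the tilde denotes harmonic conjugation. Absorbing the conjugate of a trigonometric polynomial into $u$, we may assume $\|v\|_\infty<\varepsilon<\pi/4$. Cauchy–Schwarz gives
$$2K_\mu\le K_{e^{2u}m}+K_{e^{2\tilde v}m}.$$
The first term tends to zero at $\mathbb T$. The analytic function $\Phi=\exp(2\tilde v-2iv)$ satisfies $|\arg\Phi|\le2\varepsilon$. Hence, in $\mathbb D$,
$$\cos(2\varepsilon)\,P[e^{2\tilde v}]\le\operatorname{Re}\Phi\le e^{2P[\tilde v]}.$$
So the second term is at most $-\log\cos2\varepsilon$. Let $\varepsilon\to0$.

*Part 2.* By Fatou's theorem, $K_\mu$ has nontangential limit $0$ almost everywhere.

*Part 3.* Sufficiency is Theorem 2 with $X=\emptyset$. If $\sup|\alpha_n|=1$, choose indices $n_j$ such that the numbers $\varepsilon_j=(1-|\alpha_{n_j}|^2)^{1/2}$ are summable.

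Fix $j$ and put $a=\alpha_{n_j}$. The space $L(B_{n_j-1})$ is finite-dimensional. So a finitely supported probability measure $\sigma_j$ that is sufficiently close to $P_a\,m$ in the weak-star topology satisfies
$$\int|h|^2P_a\,d\sigma_j\ge\tfrac12\|hk_a\|_a^2\ge\frac{|h(a)|^2}{2\varepsilon_j^2},\qquad h\in L(B_{n_j-1}).$$
For $\mu=m+\sum\varepsilon_j\sigma_j$ we have $S=1$, and (4) gives $e^{E_{n_j}}\ge1/(2\varepsilon_j)\to\infty$. ∎

## 5. Upper bounds at singular points

For a finite Blaschke product $\Theta$ with zeros $\lambda_i$, put
$$\Lambda(\Theta,a)=\sum_i\big(1-|b_a(\lambda_i)|^2\big)=\Lambda(\Theta\circ\tau_a,0).$$
Thus $\Lambda(B_{n-1},\alpha_n)=\Lambda_n-1$. We need two elementary facts.

*Splitting.* If $\Lambda=\Lambda(\Theta,a)\ge2k$, then $\Theta$ is a product of $k$ Blaschke products $\Theta_i$ with $\Lambda(\Theta_i,a)\ge\Lambda/(2k)$. To form each of the first $k-1$ factors, collect zeros until their sum first reaches $\Lambda/(2k)$. Each such group uses at most $\Lambda/k$, because every summand is at most $1$.

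*Decay.* Since $1-|b_\lambda(z)|^2\ge\frac12(1-|\lambda|^2)(1-|z|)$,
$$|\Theta(z)|\le\exp\big(-\tfrac14\Lambda(\Theta,0)(1-|z|)\big).\tag{10}$$

The next lemma cancels a singularity by an element of $L(\Theta)$, uniformly in the position of the singularity.

**Lemma 8.** *For each $\gamma\in\mathbb C$ there is $C$ with the following property. If $|\lambda|\le1$ and $\Lambda=\Lambda(\Theta,0)\ge C$, there is $h\in L(\Theta)$ such that $Q=h\cdot(1-\bar\lambda z)^\gamma$ satisfies*
$$\|Q\|_\infty\le C,\qquad\|Q-1\|_2^2\le C/\Lambda.\tag{11}$$
*Moreover, $h(\lambda)=0$ if $|\lambda|=1$.*

*Proof.* Write $\gamma=-l+k\eta$, with integers $l,k\ge1$ and $0<\operatorname{Re}\eta<1/2$. Estimates of the form (11) are preserved under products of a fixed number of factors. By splitting $\Theta$ into $l+k$ factors, it suffices to prove (11) for the exponents $-1$ and $\eta$, and to obtain the zero for the exponent $-1$.

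We use the reproducing kernels of the model space $H^2\ominus\Theta H^2$,
$$\kappa_\zeta(z)=\frac{1-\overline{\Theta(\zeta)}\Theta(z)}{1-\bar\zeta z},\qquad\zeta\in\mathbb D.$$
They have the form $q/\prod(1-\bar\lambda_iz)$ with $\deg q<\deg\Theta$. For fixed $\Theta$, they form a bounded subset of $L(\Theta)$.

*Exponent $-1$.* Take $h=(1-\bar\lambda z)\kappa_0\in L(\Theta)$. It vanishes at $\lambda$ if $|\lambda|=1$. Moreover $|Q-1|\le|\Theta(0)|\le e^{-\Lambda/4}$.

*Exponent $\eta$.* Put $\beta=\operatorname{Re}\eta$. Euler's integral gives
$$(1-\bar\lambda z)^{-\eta}=\frac{\sin\pi\eta}\pi\int_0^1\frac{x^{\eta-1}(1-x)^{-\eta}}{1-x\bar\lambda z}\,dx .$$
Define
$$h=\frac{\sin\pi\eta}\pi\int_0^1x^{\eta-1}(1-x)^{-\eta}\,\kappa_{x\lambda}\,dx\in L(\Theta).$$

For $z\in\mathbb D$ write $d=|1-\bar\lambda z|$ and $y=1-x$. Then
$$|1-x\bar\lambda z|\ge\max(y,d-y)\ge(d+y)/3,$$
and (10) gives $|\Theta(x\lambda)|\le e^{-\Lambda y/4}$. Therefore
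$$|Q(z)-1|\le Cd^\beta\int_0^1\frac{(1-y)^{\beta-1}y^{-\beta}e^{-\Lambda y/4}}{d+y}\,dy\le Ce^{-\Lambda/8}+C\min\{1,(\Lambda d)^{\beta-1}\}.$$
The exponential term comes from $y>1/2$. On $y\le1/2$, the two bounds in the minimum come from dropping the exponential and from replacing $d+y$ by $d$, respectively.

In particular $Q$ is bounded by a constant depending only on $\eta$. Write $\lambda=|\lambda|t_0$ with $t_0\in\mathbb T$. For $t\in\mathbb T$ we have $|1-\bar\lambda t|\ge|t-t_0|/2$. Since $2\beta-2<-1$, squaring the last estimate and integrating over $\mathbb T$ gives $\|Q-1\|_2^2\le C/\Lambda$. ∎

**Lemma 9.** *Let $\mu$ be as in (1). There is $C=C(\gamma_1,\dots,\gamma_N)\ge1$ such that, whenever $\Lambda=\Lambda(\Theta_1,a)\ge C$,*
$$e^{E(\mu,\Theta_1\Theta_2,a)}-1\le C\Big(e^{E(\sigma,\Theta_2,a)}-1+\frac1\Lambda\Big).$$

*Proof.* A direct computation gives
$$\frac{W(\tau_a(s))}{W(a)}=(1+\bar as)^{-\sum\gamma_j}\prod_{j=1}^N\big(1-\overline{b_a(\xi_j)}\,s\big)^{\gamma_j}.\tag{12}$$
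Split $\Theta_1\circ\tau_a$ into $N+1$ factors, and apply Lemma 8 to the $N+1$ powers in (12). Multiply the resulting functions and compose with $b_a$. We obtain $h_1\in L(\Theta_1)$, vanishing at every $\xi_j$, such that $Q=h_1W/W(a)$ satisfies
$$|Q|\le C\ \text{ on }\overline{\mathbb D}\setminus\{\xi_1,\dots,\xi_N\},\qquad\|Q-1\|_a^2\le C/\Lambda .$$
For large $\Lambda$ we have $|Q(a)-1|\le\|Q-1\|_a\le1/2$. Dividing by $Q(a)$ and enlarging $C$, we may assume $h_1(a)=Q(a)=1$.

Let $S_\sigma$ be the Szegő function of $\sigma$, so that $S=WS_\sigma$. Let $h_2$ be extremal for $E(\sigma,\Theta_2,a)$, and put $Y=h_2S_\sigma/S_\sigma(a)$. Apply (5) to $h=h_1h_2$. The atoms at the $\xi_j$ contribute nothing, so
$$e^{E(\mu,\Theta_1\Theta_2,a)}-1\le\|QY-1\|_a^2+C^2|S_\sigma(a)|^{-2}\int|h_2|^2P_a\,d\sigma_s .$$
Now use $\|QY-1\|_a^2\le2C^2\|Y-1\|_a^2+2\|Q-1\|_a^2$, and apply (5) to $\sigma$ and $h_2$. ∎

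**Proof of Theorem 4(a).** Take $\Theta_1=B_{n-1}$, $\Theta_2=1$ and $a=\alpha_n$. With $K=K_\sigma(\alpha_n)$ and $\Lambda=\Lambda_n-1$, Lemma 9 and Bernoulli's inequality give
$$e^{E_n}\le1+C(e^K-1)+C/\Lambda\le e^{CK}+C/\Lambda\le e^{CK+C/\Lambda}.\qquad∎$$

**Proof of Theorem 4(b).** Let $a=\alpha_n$, and split $B_{n-1}=\Theta_1\Theta_2$ with $\Lambda(\Theta_i,a)\ge\Lambda:=(\Lambda_n-1)/4$. Number the factors so that $\Theta_2(0)=0$. The zeros of $\Theta_2$, followed by $a$, form the beginning of a node sequence. So Theorem 1 applies to $E(\sigma,\Theta_2,a)$.

The function $V=v\circ\tau_a$ has the same variation and the same infimum as $v$. Its Fourier coefficients are therefore $O(1/|k|)$, uniformly in $a$. By Parseval's identity,
$$\int_{\mathbb T}|\nabla\log P[V](rt)|^2\,dm(t)\le\frac C{1-r}.$$
Use Theorem 1 with $p=1$, change variables by $\tau_a$, and apply (10):
$$E(\sigma,\Theta_2,a)\le C\int_0^1e^{-\Lambda(1-r)/4}\,\frac{r\log(1/r)}{1-r}\,dr\le\frac{4C}\Lambda .$$
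Lemma 9 completes the proof. ∎

## 6. The lower bound

Assume the hypotheses of Theorem 4(c). After a rotation and a normalization, $\xi_1=1$ and $\mu(\mathbb T)=1$.

**Lemma 10.** *There is $\delta\in(0,1)$ with the following property. If $\Theta$ is a nonconstant finite Blaschke product with zeros $\lambda_i$, and $r\in(0,1)$ satisfies*
$$\sum_i\frac{1-r}{1-|\lambda_i|}\le\delta,$$
*then $E(\mu,\Theta,r)\ge\delta$.*

*Proof.* Suppose not. Then there is a sequence of pairs $(\Theta,r)$ along which both the sum and $E(\mu,\Theta,r)$ tend to zero. In particular $r\to1$. All limits below are along this sequence, and we may assume that the sum is at most $1$.

Let $h$ be extremal for $E(\mu,\Theta,r)$, and put
$$H=h\circ\tau_r,\qquad\Theta_r=\Theta\circ\tau_r,\qquad S_r=\frac{S\circ\tau_r}{S(r)},\qquad G(s)=\Big(\frac{1-s}{1+s}\Big)^{\gamma_1}.$$

*Step 1: $H\to1/G$ locally uniformly in $\mathbb D$.* We have $b_r(1)=1$, and $b_r(\xi_j)\to-1$ for $j\ge2$. The map $\lambda\mapsto\log(1-\bar\lambda s)$ is continuous from $\overline{\mathbb D}$ to $H^2$. Thus (12), together with (6) applied to $\sigma$, gives
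$$\log|S_r|\to\log|G|\quad\text{in }L^1(m).$$
Both $S_r$ and $G$ are outer and equal to $1$ at the origin. So $S_r\to G$ locally uniformly. By (5), $\|HS_r-1\|_2\to0$, and the assertion follows.

*Step 2: the functions $H$ are uniformly bounded on the disk $|s-1|<1/4$.* On $\mathbb T$ we have $\log^+|H|\le|HS_r|+|\log|S_r||$. Hence $\int\log^+|H|\,dm$ is bounded. The function
$$H^*(s)=\Theta_r(s)\overline{H(1/\bar s)}$$
belongs to $L(\Theta_r)$ and has the same modulus as $H$ on $\mathbb T$. By subharmonicity,
$$\int_{\mathbb D}\big(\log^+|H|+\log^+|H^*|\big)\,dA\le C.\tag{13}$$

Let $\Omega=\{s\in\mathbb C:|s-1|<1/2\}$. For $s\in\Omega$, the point $z=\tau_r(s)$ satisfies $|z-1|\le(1-r)/2$. Hence $|1-\bar\lambda_iz|\ge(1-|\lambda_i|)/2$, and
$$|b_{\lambda_i}(z)-b_{\lambda_i}(1)|=\frac{(1-|\lambda_i|^2)|z-1|}{|1-\bar\lambda_iz|\,|1-\bar\lambda_i|}\le\frac{2(1-r)}{1-|\lambda_i|}.$$
It follows that $|\Theta_r|\le e^2$ on $\Omega$. In particular, $H$ has no poles there.

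Outside $\overline{\mathbb D}$ we have $H(s)=\Theta_r(s)\overline{H^*(1/\bar s)}$. Thus (13) gives $\int_\Omega\log^+|H|\,dA\le C'$. The sub-mean value inequality proves Step 2.

*Step 3.* By Vitali's theorem, $H$ converges near $s=1$ to an analytic continuation of $1/G$. So $(1-s)^{-\gamma_1}$ is analytic at $1$, which forces $-\gamma_1\in\{0,1,2,\dots\}$. Since $\operatorname{Re}\gamma_1>-1/2$, we get $\gamma_1=0$.

Consequently $c_1>0$ and $h(1)=H(1)\to1$. We also have $|S(r)|^2\le P[\mu](r)\le P_r(1)$. So (5) gives
$$e^{E(\mu,\Theta,r)}-1\ge c_1|h(1)|^2\frac{P_r(1)}{|S(r)|^2}\ge c_1|h(1)|^2\to c_1>0 .$$
This is a contradiction. ∎

**Proof of Theorem 4(c).** The function $u=-P[\log(1-|f_n|^2)]$ is nonnegative and harmonic, and $u(\alpha_n)=E_n$ by (3). Define $r$ by
$$1-r=\frac{\delta(1-|\alpha_n|)}{M_n}.$$
Then $\sum_{k=0}^n(1-r)/(1-|\alpha_k|)=\delta$. By (7), (9) and Lemma 10,
$$u(r)\ge J(f_n,r)=E(\mu,B_n,r)\ge\delta .$$
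Since $M_n\ge1$, we have $|1-r\alpha_n|\le(A+1)(1-|\alpha_n|)$. Harnack's inequality now gives
$$E_n\ge\frac{1-|b_r(\alpha_n)|^2}{4}\,u(r)\ge\frac{\delta(1-r)}{4(A+1)^2(1-|\alpha_n|)}=\frac{\delta^2}{4(A+1)^2M_n}.\qquad∎$$

**Proof of Corollary 5.** Choose $A\ge1$ with $|\xi_1-\alpha_k|\le A(1-|\alpha_k|)$ for all $k$. For $k\le n$, monotonicity gives
$$1-|\alpha_k|\le|1-\bar\alpha_k\alpha_n|\le2A(1-|\alpha_k|).$$
Hence $M_n/(4A^2)\le\Lambda_n\le4M_n$. The assertions follow from the three parts of Theorem 4. ∎

## 7. Proof of Theorem 6

Let $a=\alpha_n$. For $g\in\mathcal L_n$ we have $\langle Sg,k_a\rangle_{L^2(m)}=\sqrt{1-|a|^2}\,S(a)g(a)$. By (F1), the projection of the unit vector $k_a$ onto $S\mathcal L_n$ therefore has squared norm $e^{-E_n}$. Thus
$$1-e^{-E_n}=\operatorname{dist}^2_{L^2(w)}(k_a/S,\ \mathcal L_n).$$

Let $\mathcal M=\{B_n\overline{zq}:q\in H^\infty\}$, regarded as a space of functions on $\mathbb T$. Since $\mathcal L_n=H^2\ominus B_nH^2$, we have $\mathcal L_n\subset\mathcal M$ and $\Pi_+\mathcal M=\mathcal L_n$.

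Multiply by the unimodular function $\overline{B_n}\,\overline S/S$, and use that $SH^\infty$ is dense in $H^2$. This gives
$$\operatorname{dist}_{L^2(w)}(k_a/S,\ \mathcal M)=\inf_{q\in H^\infty}\big\|\overline{B_n}\,k_a\overline S/S-\overline{zqS}\big\|_2=d_n .$$
Since $\mathcal L_n\subset\mathcal M$, the lower bound follows.

As $w\in A_2$, we have $1/w\in L^1$, so $k_a/S\in H^2$. For $g\in\mathcal M$ it follows that
$$\|k_a/S-\Pi_+g\|_{L^2(w)}=\|\Pi_+(k_a/S-g)\|_{L^2(w)}\le N_w\|k_a/S-g\|_{L^2(w)}.$$
Taking the infimum over $g$ gives the upper bound. ∎

## References

1. L. Baratchart, S. Kupin, V. Lunot, M. Olivi, *Multipoint Schur algorithm and orthogonal rational functions: convergence properties*, arXiv:0812.2050. Numbering refers to the version dated January 2010.
2. R. Bessonov, S. Denisov, *Zero sets, entropy, and pointwise asymptotics of orthogonal polynomials*, arXiv:1911.11280.
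3. R. Bessonov, A. Nicolau, *From local to global asymptotic behaviour of orthogonal polynomials*, arXiv:2606.04640.
4. A. Bultheel, P. González-Vera, E. Hendriksen, O. Njåstad, *Orthogonal Rational Functions*, Cambridge University Press, 1999.
5. B. de la Calle Ysern, G. López Lagomasino, *Strong asymptotics of orthogonal polynomials with varying measures and Hermite–Padé approximants*, J. Comput. Appl. Math. 99 (1998).
6. C. Cowen, B. MacCluer, *Composition Operators on Spaces of Analytic Functions*, CRC Press, 1995.
7. P. Deift, A. Its, I. Krasovsky, *Asymptotics of Toeplitz, Hankel, and Toeplitz+Hankel determinants with Fisher–Hartwig singularities*, arXiv:0905.0443.
8. S. Denisov, M. Yattselev, *Asymptotics of polynomials orthogonal on an interval with varying weights*, arXiv:2608.05236.
9. J. Garnett, *Bounded Analytic Functions*, Springer, 2007.
10. R. Hunt, B. Muckenhoupt, R. Wheeden, *Weighted norm inequalities for the conjugate function and Hilbert transform*, Trans. Amer. Math. Soc. 176 (1973).
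11. S. Khrushchev, *Schur's algorithm, orthogonal polynomials, and convergence of Wall's continued fractions in $L^2(\mathbb T)$*, J. Approx. Theory 108 (2001).
12. M. Korey, *Ideal weights: asymptotically optimal versions of doubling, absolute continuity, and bounded mean oscillation*, J. Fourier Anal. Appl. 4 (1998).
13. D. Sarason, *Functions of vanishing mean oscillation*, Trans. Amer. Math. Soc. 207 (1975).
14. H. Stahl, *Strong asymptotics for orthonormal polynomials with varying weights*, Acta Sci. Math. (Szeged) 66 (2000).
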